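# Every link is non-loose in only finitely many contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Etnyre, Min and Mukherjee determined which knots have non-loose representatives, and showed that, apart from the unknot, these occur in at least two overtwisted contact structures. We prove that every link in a closed oriented 3-manifold has non-loose representatives in only finitely many overtwisted contact structures. This answers a question of Etnyre. We also show that every non-loose knot with sufficiently large contact framing destabilizes infinitely often, and we extend the existence criterion to links.

## 1. Introduction

Throughout, $M$ is a closed connected oriented 3-manifold, $K\subset M$ is a non-empty unoriented link, and contact structures are positive and cooriented. A Legendrian or transverse link in an overtwisted contact manifold is *non-loose* if its complement is tight. Let $\mathcal N(K)$ be the set of isotopy classes of overtwisted contact structures in which $K$ has a non-loose Legendrian representative. Define $\mathcal N_{tr}(K)$ in the same way for transverse representatives.

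### Previous results

Building on [Et1], Chatterjee, Etnyre, Min and Mukherjee [CEMM, Theorem 1.1] determined when these sets are non-empty for a knot $K$. They also proved that a non-empty $\mathcal N(K)$ has at least two elements unless $K$ is the unknot.

To my knowledge, finiteness was known only where the non-loose representatives have been classified. This covers the unknot [EF], rational unknots [CEMM], the Hopf link [GO] and torus knots [EMM]. Etnyre [Et2] asks whether $\mathcal N(K)$ is finite for every knot in $S^3$.

The finiteness theorems of Colin, Giroux and Honda [CGH] apply to a link exterior with a fixed boundary condition. They therefore treat only one of the infinitely many contact framings at a time. For destabilization results for null-homologous knots, and a question about non-loose knots that destabilize infinitely often, see [Et3].

### New results

**Theorem A.** *For every link $K\subset M$, the contact structures in which $K$ has a Legendrian or transverse representative with tight complement lie in finitely many homotopy classes of plane fields. In particular, $\mathcal N(K)$ and $\mathcal N_{tr}(K)$ are finite.*

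There is no hypothesis on $M$, on the contact framings, or on Giroux torsion.

**Theorem B.** *Let $K_1$ be a framed component of $K$ that meets no embedded sphere transversely in exactly one point. There is an integer $n_0$ with the following property. Suppose $K$ is Legendrian with tight complement for some contact structure $\xi$, and $K_1$ has contact framing $n\ge n_0$. Then the exterior of $K$ contains a basic slice with slopes $n$ and $\infty$ (the meridian) adjacent to the standard neighbourhood of $K_1$. Consequently:*

1. *Some overtwisted disc meets $K$ in exactly one point.*
2. *$K_1$ destabilizes infinitely often in the complement of the other components.*
3. *One of the two stabilizations of $K_1$ makes the link loose.*
4. *If $K=K_1$ bounds a Seifert surface of genus $g$, then $\big|\,|\mathrm{rot}|-(\mathrm{tb}-1)\big|\le 2g$.*

By [CEMM], the hypothesis holds for every knot that has a non-loose representative. By (1), the contact framing of $K_1$ is bounded above uniformly over all tight structures on $M$, even if $K_1$ has infinite order in homology. Both extremes in (4) are attained by $(2,2g+1)$-torus knots with arbitrarily large $\mathrm{tb}$ [EMM, Theorem 1.14].

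For the existence statement, use the prime decomposition of the exterior to write
$$(M,K)=M_0\,\#\,(M_1,K^1)\,\#\cdots\#\,(M_r,K^r).$$
Here the sums are taken away from the links, each $K^i$ is non-empty, and its exterior $X_i$ is irreducible.

**Theorem C.** *$\mathcal N(K)\neq\emptyset$ if and only if $M_0$ has a tight contact structure and some $(M_i,K^i)$ is not $(S^1\times S^2,S^1\times\mathrm{pt})$. Also, $\mathcal N_{tr}(K)\ne\emptyset$ if and only if $M_0$ has a tight contact structure and some $X_i$ is not a solid torus. In that case*
$$2\le|\mathcal N_{tr}(K)|\le|\mathcal N(K)|<\infty .$$

The existence part of Theorem C is a short extension of the argument in [CEMM]. The main work is in Theorems A and B. Our proofs give no explicit bounds.

The strategy comes from [CGH]: minimize twisting along a Legendrian skeleton, sort the dividing curves into few parallel families, and compare two structures by a Lutz modification along a surface. Here that surface may cross the link and change its contact framing. An index count shows that its components are tori or spheres, and that a sphere must appear when a framing is large and positive. We do not use the results of [CGH].

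## 2. Twisted handles

### Standard tools

We use Giroux flexibility, Giroux's criterion, Legendrian realization, edge-rounding and the classification of basic slices [Gi, Ho1]. We also use Eliashberg's theorem that two tight structures on a ball which agree along the boundary are isotopic rel boundary [El2].

Write $\eta\sim\eta'$ if two contact structures on a compact manifold are joined by a path of contact structures with convex boundary. On a submanifold of $M$, such an equivalence is realized by an isotopy that does not affect tightness of the complement.

View a convex boundary from outside, with an arc of attachment drawn vertically. Number the three strands of the dividing set upwards, and call their left and right ends $\mathsf L_i,\mathsf R_i$. A bypass replaces the strands by arcs joining
$$\mathsf L_1\mathsf L_2,\ \mathsf R_2\mathsf R_3,\ \mathsf L_3\mathsf R_1\quad\text{if attached from outside},\tag{O}$$
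$$\mathsf R_1\mathsf R_2,\ \mathsf L_2\mathsf L_3,\ \mathsf R_3\mathsf L_1\quad\text{if attached from inside}.\tag{I}$$
The resulting contact structure depends only on the isotopy class of the arc.

Suppose half of the arc cuts off a bigon that misses the rest of the arc. Then the move either creates a contractible dividing curve or is *trivial*. On a sphere with connected dividing set, the move is trivial exactly when the dividing set stays connected. Trivial bypasses do not change the equivalence class, and in a tight manifold they exist in any invariant neighbourhood of the surface [Ho2].

### Handle systems

Let $\mathbb D$ be the unit disc, with coordinate $z=x+iy=re^{i\theta}$. A *handle system* consists of:

- a Heegaard splitting $M=H\cup_\Sigma H'$ of positive genus;
- a contact structure $\eta$ on $H$, possibly overtwisted, with convex boundary and dividing set $\Gamma$;
- finitely many disjoint *handles* $\mathbb D\times[-1,2]\subset H$, indexed by $j\in J$, each meeting $\Sigma$ in $\partial\mathbb D\times[-1,2]$, on which $\eta=\ker(dx+y\,dt)$ and $\Gamma=\{x=0\}$.

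A *profile of type* $n\in\mathbb Z^J$ is a tuple $f$ of functions $f_j:[-1,2]\to\mathbb R$, with $f_j=0$ near $-1$ and $f_j=2\pi n_j$ near $2$. Let $T_f$ be the diffeomorphism of $H$ equal to $(z,t)\mapsto(e^{if_j(t)}z,t)$ on the $j$th handle and to the identity elsewhere. Put $\eta_f=(T_f)_*\eta$ and $\Gamma_f=T_f(\Gamma)$. Up to equivalence, $\eta_f$ depends only on $n$.

A contact structure $\xi$ on $M$ has *type* $n$ if $\xi|_H=\eta_f$ for such an $f$ and $\xi|_{H'}$ is tight.

Consider an arc of attachment for $\Gamma$ on a handle, along which $\theta$ increases monotonically by $2\pi$. Call it *ascending* if $t$ increases along it, and *descending* if $t$ decreases. Each handle has two isotopy classes of each kind. Let $\eta^\delta$ be the structure on $H$ obtained by attaching a bypass from outside along $\delta$.

**Lemma 2.1.** *Let $T$ be the twist with $n_j=1$ on the handle containing $\delta$. If $\delta$ is ascending, then $\eta^\delta\sim T_*\eta$. If $\delta$ is descending, then $T_*\eta^\delta\sim\eta^\delta$. Both equivalences are supported in the handle.*

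*Proof.* Twist the handle so that $\delta$ is vertical. The dividing set becomes a double helix. It joins $\mathsf R_{i+2}$ to $\mathsf L_i$ if $\delta$ is ascending, and $\mathsf R_i$ to $\mathsf L_{i+2}$ if $\delta$ is descending.

In the ascending case, (O) removes one turn from a left-handed helix, so the new dividing set is $T(\Gamma)$. A subcylinder containing $\delta$ is a tight ball, and the bypass is trivial on its rounded boundary. The enlarged subcylinder is therefore tight, and Eliashberg's theorem gives the claim.

In the descending case, (O) produces a closed meridian and one boundary-parallel arc at each end of the handle. The upper arc cuts off a half-disc. Choose an ascending arc $\delta'$ above $\delta$ whose lower half crosses this half-disc. That half cuts off a bigon missing the rest of $\delta'$. The move along $\delta'$ is a Dehn twist, so it creates no contractible curve and is trivial. Taking $T$ supported near $\delta'$, we get
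$$\eta^\delta\sim(\eta^\delta)^{\delta'}=(\eta^{\delta'})^\delta\sim(T_*\eta)^\delta=T_*\eta^\delta.\qquad\square$$

Call a structure of type $n$ *reduced* if $H'$ contains no bypass along $T_f(\delta)$, where $\delta$ is either ascending on a handle with $n_j<0$ or descending on a handle with $n_j>0$.

**Lemma 2.2.** *Let $\xi_k$ be a sequence of structures of types $n^k$. After passing to a subsequence, enlarging $H$ by bypasses, and discarding some handles (changing $\eta$ on them), we may assume that each $\xi_k$ is reduced and that $n_j^k\to+\infty$ or $n_j^k\to-\infty$ for each remaining $j$.*

*Proof.* For each $k$, attach ascending bypasses on handles with $n_j^k<0$ for as long as possible. Each attachment raises $n_j^k$ by one, so this stops. Pass to a subsequence in which every $n_j^k$ is constant, or has constant sign and tends to $\pm\infty$.

If some $n_j^k$ is constant, absorb that twist into $\eta$ and discard the handle. If $n_j^k\to+\infty$ and infinitely many $\xi_k$ have a descending bypass on that handle, pass to a subsequence with the same arc $\delta$ and attach the bypass. By Lemma 2.1 the result on this handle is $\eta^\delta$, independently of $k$. Replace $\eta$ by $\eta^\delta$ and discard the handle.

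Start again after each discard. The process ends because $J$ is finite. $\square$

Sections 3–6 prove the following.

**Proposition 2.3.** *Let $\xi_k$ be reduced structures of types $n^k$, with $n^k_j\to\pm\infty$ for each $j\in J$. The set $J$ may be empty.*

*(a) There are $k<k'$ such that $\xi_k$ and $\xi_{k'}$ are homotopic as plane fields.*

*(b) If $n_j^k\to+\infty$, then some embedded sphere meets $H$ in a union of discs $\mathbb D\times\{t\}$ of the handles, exactly one of which lies in the $j$th handle.*

### Proof of Theorem A

A neighbourhood of a transverse link contains a standard neighbourhood of a Legendrian approximation that itself contains the transverse link. The approximation therefore has tight complement if the transverse link does (cf. [Et1, Proposition 1.2]). So it suffices to treat Legendrian links, and $\mathcal N_{tr}(K)\subset\mathcal N(K)$.

Add tunnels to $K$ to obtain a connected graph whose exterior is a handlebody. Let $(H,\eta)$ be a neighbourhood of this graph, built from a standard Legendrian neighbourhood $N(K)$ by adding contact 1-handles along the tunnels. Choose one handle in each component of $N(K)$ and one in each tunnel.

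Suppose $K$ is Legendrian for $\xi$, with tight complement. Approximate the tunnels by Legendrian arcs that are standard near their ends. By the standard neighbourhood theorems, $\xi$ is isotopic to a structure of some type $n$, where the $n_j$ record the contact framings.

Lemma 2.2 and Proposition 2.3(a) now rule out an infinite sequence of pairwise non-homotopic such $\xi$. Finally, homotopic overtwisted structures are isotopic [El1]. $\square$

### Proof of Theorem B

Suppose there is a sequence $\xi_k$ with no such basic slice, in which the framing of $K_1$ tends to $+\infty$. Use the handle system above. A descending bypass on the handle of $K_1$ is a bypass for $\partial N(K_1)$ in the link exterior. It changes the dividing slope from $n$ to $\infty$, and so gives the basic slice. Hence no such bypass exists.

The process of Lemma 2.2 only shrinks $H'$, so it never alters or discards this handle. Proposition 2.3(b) then gives a sphere meeting $K_1$ once, a contradiction.

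For (1), take a meridian disc bounded by a Legendrian divide on the outer torus of the slice. For (2), the slice contains convex tori of slopes $n+1,n+2,\dots$, and these bound standard neighbourhoods of successive destabilizations. For (3), stabilization adds a basic slice with slopes $n-1,n$ to the exterior. For one of the two signs, its union with our slice is overtwisted.

For (4), use the Seifert framing. Let $C_0,C_1$ be ruling curves of slope $0$ on the inner and outer tori. Then $\mathrm{rot}(C_0)=\mathrm{rot}(K)$, and the relative Euler class of the slice gives
$$\mathrm{rot}(C_1)=\mathrm{rot}(K)\pm(n-1).$$
The curve $C_1$ has $\mathrm{tb}=-1$ and bounds a genus $g$ surface in the tight exterior. The Bennequin inequality [El2] gives $|\mathrm{rot}(C_1)|\le2g$. $\square$

## 3. Vector fields

A *field* is a continuous nowhere-zero vector field, smooth on each piece under discussion. We represent the homotopy class of a contact structure by a positively transverse field.

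A field $v$ is *regular* along a compact oriented surface $F$ if:

- its normal component vanishes transversally, along a curve $\Gamma(v)$ transverse to $\partial F$;
- $v$ is nowhere negatively tangent to $\Gamma(v)$, where $\Gamma(v)$ is oriented as the boundary of the region with positive normal component.

We call the oriented curve $\Gamma(v)$ the *tangency curve*.

Suppose $F$ is convex for $\xi$, with dividing set $\Gamma$. Call $v$ *compatible* if it is positively transverse to $\xi$ and its normal component vanishes transversally, exactly along $\Gamma$, with sign $\pm$ on $R_\pm$. Compatible fields form a non-empty convex set. They are regular, since $\Gamma$ is positively transverse to $\xi$.

**Lemma 3.1.** *Let $\Gamma_\lambda$ be a smooth family of tangency curves on $F$, parametrized by a point, interval or disc $P$. Suppose regular fields with these tangency curves are prescribed for $\lambda\in\partial P$, and for all $\lambda$ along given subsurfaces or curves transverse to the $\Gamma_\lambda$. Then they extend to such a family on $F\times P$.*

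*Proof.* The condition on the normal component is convex. The tangential component is free off $\Gamma_\lambda$. Along $\Gamma_\lambda$ it must avoid a closed ray in a plane, and the complement of a ray is contractible. $\square$

A field on a ball $B$ is *standard* if it is homotopic, through fields regular along $\partial B$, to the image of a constant field on the round ball under an orientation-preserving diffeomorphism. Its tangency curve is then connected.

**Lemma 3.2.** *(a) A field compatible with a tight structure on $B$ is standard.*

*(b) Standard fields that agree on $\partial B$ are homotopic rel $\partial B$.*

*Proof.* By flexibility and Eliashberg's theorem, a tight ball is equivalent to the unit ball with $\ker(dt+r^2d\theta)$. The constant field $\partial_t$ is compatible with that structure. This proves (a).

For (b), the group $\mathrm{Diff}^+(B)$ is connected [Ce, Sm], so the two fields are homotopic through fields regular along $\partial B$. On the boundary this homotopy is a loop. The space of oriented simple closed curves on $S^2$ is homotopy equivalent to $S^2$ by [Sm], so the loop of tangency curves contracts. By Lemma 3.1 the loop of boundary fields contracts too. Now apply homotopy extension. $\square$

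### Twisting fields

Suppose part of $F$ is foliated by arcs, called *ties*. Given a metric, take a local positive orthonormal frame $(\nu,e_1,e_2)$, with $\nu$ the positive normal and $e_2$ along the ties. We call $e_1$ "right" and $e_2$ "up". A field is *twisting* on this part of $F$ if
$$v=\cos\psi\,\nu+\sin\psi\,e_1,\qquad d\psi(e_2)<0 .$$
This condition does not depend on the direction chosen on the ties.

A twisting field is regular. Indeed, its tangency curve $\{\cos\psi=0\}$ is transverse to the ties, and crosses them in the same direction as $v$. This remains true if a multiple of $e_2$ is added to $v$.

A *coil* is an embedded circle transverse to the ties along which, moving right, $\psi$ has negative derivative and total change $-2\pi$.

Fix a non-decreasing function $\phi:[0,1]\to[0,4\pi]$, equal to $0$ near $0$ and to $4\pi$ near $1$. Let $S$ be a surface with a product neighbourhood $S\times[0,1]$, and let $\ell$ be the unit tangent to the fibres. Define $v^S$ by rotating $v$ about $\ell$ through the angle $-\phi(\tau)$ on $S\times\{\tau\}$.

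We always choose the fibres through $S\cap F$ to be segments of ties. Then $v^S$ is twisting wherever $v$ is.

**Lemma 3.3.** *Let $v$ be standard on $B$ and twisting on a region of $\partial B$. Let $\Delta\subset B$ be a union of disjoint properly embedded discs. Suppose $\partial\Delta$ lies in that region, is transverse to the ties, and can be slid along them onto a union of disjoint coils. Then $v^\Delta$ is standard. Moreover, $v$ is homotopic rel $\partial B$ to a field perpendicular to $\ell$ on $\Delta\times[0,1]$.*

*Proof.* Both conclusions are invariant under deformations of the discs, their product neighbourhoods, the metric and $v$ that keep $v$ regular, and twisting on the region. So assume that $\partial\Delta$ consists of coils.

For each disc, use $\theta=-\psi$ as the angular coordinate on its boundary. Adjust its product neighbourhood $\mathbb D\times[0,1]$ so that $\psi=h(\tau)-\theta$ on the lateral annulus, with $h(0)=0$. Deform the metric to be Euclidean on this cylinder, keeping $\psi$ fixed. On the lateral annulus, $v$ now equals
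$$v_0=\cos h(\tau)\,\partial_x+\sin h(\tau)\,\partial_y .$$

The disc $\mathbb D\times\{0\}$ and a disc $\Delta'\subset\partial B$ bound a ball $B'$ below the cylinder. The tangency curve of $v$ is connected and meets the coil twice, so it meets $\Delta'$ in one arc. Identify $B'$ with a round half-ball, by the identity on $\mathbb D\times\{0\}$, so that this arc is the tangency arc of $\partial_x$.

By Lemma 3.1, $v$ and $\partial_x$ are homotopic rel boundary on $\Delta'$. Both extend over $B'$, so they are also homotopic rel boundary on $\mathbb D\times\{0\}$.

After a homotopy rel $\partial B$, we may therefore assume $v=v_0$ on each cylinder. This proves the second claim. Now $v^\Delta$ is the image of $v$ under the diffeomorphism of $B$ given on the cylinders by $(z,\tau)\mapsto(e^{-i\phi(\tau)}z,\tau)$. Hence it is standard. $\square$

## 4. A normal form

Assume the hypotheses of Proposition 2.3, and let $\epsilon_j$ be the sign of $\lim n_j^k$. In the $j$th handle put $Z_j=\mathbb D\times[0,1]$ and $A_j=\partial\mathbb D\times[0,1]$. The ties on $A_j$ are the vertical segments. Conditions imposed on $Z_j$ or $A_j$ are understood to hold for $t$ slightly beyond $[0,1]$.

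Fix a profile $f^0$ with $\epsilon_j\,df^0_j/dt>0$ on $[0,1]$. Call a profile $f$ *monotone* if it satisfies the same inequalities and $f-f^0$ is locally constant outside a compact subset of $(0,1)$. For large $k$, the monotone profiles of type $n^k$ form a non-empty convex set.

Let $D\subset H'$ be a system of discs cutting $H'$ into a ball. By isotopy, including finger moves, arrange that:

- $\partial D$ is transverse to $\Gamma_{f^0}$, and each of its components meets $\Gamma_{f^0}$ outside $\bigcup A_j$;
- $\partial D$ meets each $A_j$ in a non-empty union of ties whose ends are not on $\Gamma_{f^0}$.

Call these ties the *long edges*.

Near $\partial D$ in $H'$, choose positive coordinates $(x_1,x_2,s)$ with $x_1\ge0$, $\Sigma=\{x_1=0\}$ and $D=\{x_2=0\}$. On $A_j$ we require $\partial_{x_1}=\partial_r$ and $(x_2,s)=\pm(\theta,t)+\text{const}$. Fix a continuous metric, smooth on $H$ and on $H'$, that is Euclidean in these coordinates and on the $Z_j$.

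Let $B$ be $H'$ cut along $D$, with its corners rounded inside $\{x_1,|x_2|<\varepsilon\}$ by a curve in the $(x_1,x_2)$-plane times the $s$-circle. The union of circles $\Lambda=\{x_1=0,\ x_2=\pm\varepsilon\}$ lies in both $\Sigma$ and $\partial B$. Call the components of $\Lambda\cap\bigcup A_j$ the *sides*. There are two sides for each long edge.

Consider fields that are regular along $\Sigma$ and $D$ and satisfy
$$v=\cos\psi(s)\,\partial_{x_1}+\sin\psi(s)\,\partial_{x_2},\quad\psi'<0,\qquad\text{along }\partial D.\tag{1}$$
Near $\partial D$, the $(x_1,x_2)$-component of such a field still turns negatively in $s$. So for small $\varepsilon$ the field is regular along $\partial B$. Its tangency curve $\gamma\subset\partial B$ is obtained from those on $\Sigma$ and $D$ by the edge-rounding rule.

Call such a field *admissible* if it is also standard on $B$ for all small $\varepsilon$. Admissibility is preserved by homotopies through fields that are regular along $\Sigma$ and $D$ and satisfy (1).

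**Lemma 4.1.** *Two admissible fields that agree on $H$, and whose tangency curves on $D$ are isotopic rel endpoints, are homotopic.*

*Proof.* By Lemma 3.1, a homotopy rel $H$ through admissible fields makes them agree on $D$. Linear interpolation then makes them agree near $\Sigma\cup D$. For small $\varepsilon$ they now agree outside the interior of $B$, and Lemma 3.2(b) applies. $\square$

Let $\rho_a$ denote rotation through the angle $a$ about the $t$-axis.

**Lemma 4.2.** *There are fields $m_f$ on $H$, for monotone $f$, with these properties.*

*(a) $m_f$ satisfies (1), and is independent of $f$ outside $\bigcup Z_j$.*

*(b) On $Z_j$ we have $m_f(e^{if_j(t)}z,t)=\rho_{f_j(t)}w_j(z)$ for a fixed map $w_j:\mathbb D\to S^2$. If $\epsilon_j=-1$, then $w_j\equiv\partial_x$. If $\epsilon_j=+1$, then $w_j(e^{i\theta})=\cos2\theta\,\partial_x+\sin2\theta\,\partial_y$.*

*(c) $m_f$ is homotopic to a field compatible with $\eta_f$, through fields regular along $\Sigma$ with tangency curve $\Gamma_f$.*

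*Proof.* On $A_j$, the formula in (b) gives a twisting field with $\psi=\epsilon_j(\theta-f_j(t))$ and tangency curve $\Gamma_f$.

Take a field compatible with $\eta$ and equal to $\partial_x$ on the handles, and push it forward by $T_{f^0}$. It already has the form (b) where $\epsilon_j=-1$. By Lemma 3.1, deform it so that it satisfies (1) and has the required values on the other $A_j$.

On a cylinder with $\epsilon_j=+1$, undoing the rotations $\rho_{f^0_j(t)}$ gives a path of maps $\mathbb D\to S^2$ with fixed boundary values. Reparametrize this path to be constant on $[0,1]$. This defines $m_{f^0}$, and (a) and (b) then define $m_f$.

The fields $(T_{f-f^0})_*m_{f^0}$ and $m_f$ have the same vertical component. Their difference vanishes wherever that component does, in particular on $A_j$. So they are linearly homotopic rel $\Sigma$, which gives (c). $\square$

**Lemma 4.3.** *Let $\xi$ be reduced of type $n$, with $\epsilon_jn_j>0$, and let $f$ be a monotone profile of type $n$. The homotopy class of $\xi$ contains an admissible field $v$ with $v|_H=m_f$ such that:*

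*(a) the tangency curve on $D$ has no closed component;*

*(b) if $p_1,\dots,p_N$ ($N\ge3$) are the points of $\gamma$ on a side, in upward order as seen from outside $B$, then they cut $\gamma$ into arcs joining*
$$\mathsf R_1\mathsf R_2,\qquad\mathsf L_{N-1}\mathsf L_N,\qquad\mathsf R_{i+2}\mathsf L_i\quad(1\le i\le N-2).$$

*Proof.* Start with $\xi|_H=\eta_f$, and let $\psi$ be the angle of $m_f$ in (1). Apply Legendrian realization and flexibility, keeping $\Sigma$ divided by $\Gamma_f$, to give $\partial D$ its standard neighbourhood:
$$\xi=\ker(\cos\psi(s)\,dx_1+\sin\psi(s)\,dx_2).$$
Make $D$ convex relative to this collar. Then $\partial B$ is convex and the sides are Legendrian. Since $H'$ is tight, $D$ has no closed dividing curve and $B$ is tight.

Choose $v$ positively transverse to $\xi$, compatible along $\Sigma$ and $D$, and equal to $m_f$ along $\partial D$. By edge-rounding, $\gamma$ is a dividing set for $\partial B$. So $v$ is admissible by Lemma 3.2(a).

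By Lemma 4.2(c), $v|_H$ is homotopic to $m_f$ through regular fields with tangency curve $\Gamma_f$. By Lemma 3.1 this homotopy can be taken rel $\partial D$. Extend it over $M$ rel $D$. It does not change the tangency curves on $\Sigma$ and $D$.

It remains to prove (b). Three consecutive points on a side cut the circle $\gamma$ into three arcs. Of the five non-crossing matchings of the six ends, only (O) and (I) give a connected curve.

If the matching were (O), a bypass attached from inside $B$ along this part of the side would leave $\gamma$ connected. It would be trivial, so it would exist in $B$. It would then be a bypass in $H'$ along a vertical arc of some $A_j$. Such an arc is $T_f(\delta)$, with $\delta$ ascending if $\epsilon_j=-1$ and descending if $\epsilon_j=+1$. This is impossible because $\xi$ is reduced. So every consecutive triple has matching (I).

Let $I_i$ be the component of $\gamma\setminus\{p_i,p_{i+1}\}$ with ends $\mathsf L_i,\mathsf L_{i+1}$. Matching (I) says that
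$$I_i=\sigma_i\sqcup\{p_{i+2}\}\sqcup I_{i+1},$$
where $\sigma_i$ has ends $\mathsf L_i,\mathsf R_{i+2}$. Thus the $I_i$ are nested. The points $p_a$ with $a\le i+1$ lie outside $I_i$, and those with $a\ge i+3$ lie in $I_{i+1}$. So $\sigma_i$ contains no $p_a$, and (b) follows. $\square$

## 5. Decomposition into coils

Choose monotone profiles $f^k$ of type $n^k$, and let $v_k$ be the fields given by Lemma 4.3. Below, $O(1)$ means bounded independently of $k$.

### Bands

The tangency curve of $v_k$ on $D$ is a system of chords. Their endpoints outside the long edges do not depend on $k$. A *cell* is a complementary region bounded by two chords and two arcs in the interiors of long edges. A *band* is a maximal chain of adjacent cells.

Consider a chord with both endpoints on one long edge, neither being the first or last endpoint on that edge. It gives an arc of $\gamma$ that leaves a side and next meets it from the same direction, left or right. By Lemma 4.3(b) there are only two such arcs for each side. Hence there are $O(1)$ outermost chords.

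The forest dual to the chords therefore has $O(1)$ leaves, and so has $O(1)$ edges at vertices of valence other than two. Only $O(1)$ regions meet $\partial D$ outside the interiors of the long edges. So all but $O(1)$ chords lie between two cells.

Pass to a subsequence in which the chord systems differ only in the number of cells in each band, up to isotopy fixed on $\partial D$ outside the long edges.

### Ties and weights

For small $\varepsilon$, depending on $k$, let $\mathcal F_k$ be the union of the annuli $A_j$, the bands, and the boxes $\{x_1,|x_2|\le2\varepsilon\}$ over the long edges. The ties in the boxes are the $s$-lines. Extend them over each band, transversely to its chords.

Deform $v_k$ rel $H$, keeping its tangency curve on $D$, so that it is a unit field perpendicular to the ties of $\mathcal F_k$ and turning negatively along them. In the boxes, it suffices to remove the small $\partial_s$-component and normalize. On the bands, use Lemma 3.1.

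Then $v_k$ is twisting on the part of $\partial B$ lying in $\mathcal F_k$. This part is a fibred neighbourhood of a train track, with one switch for each side. Its branches are the two copies $b^\pm$ of each band $b$, and the rectangles into which the long edges cut the $A_j$. The set $\mathcal B$ of branches and their incidences do not depend on $k$.

Define $W_k\in\mathbb Z^{\mathcal B}$ as follows. On $b^\pm$ it is the number of cells of $b$. On each rectangle of $A_j$ it is $2|n_j^k|$. The *weight vector* of a multicurve transverse to the ties counts its passages along each branch. It determines the multicurve up to sliding along ties.

**Lemma 5.1.** *For each $k$ there is a family of pairwise disjoint coils for $v_k$, and there are real numbers $\mu_k(c)\ge0$ for $c\in\{0,1\}^{\mathcal B}$, such that*
$$W_k=\sum_c\mu_k(c)\,c+O(1).$$
*Moreover, $\mu_k(c)>0$ only if $c$ is the weight vector of a coil in the family.*

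*Proof.* Consider the 4-valent graph $\gamma\cup\Lambda$. A *tile* is a quadrilateral face that lies in $\mathcal F_k$ and runs along a branch from a side to a side. A branch $b$ contains $W_k(b)+O(1)$ tiles. All but $O(1)$ vertices are surrounded by four tiles.

Identify each tile with a unit square in which the ties are vertical and $-\psi/\pi$ measures height. Use the same horizontal coordinate for all tiles in a branch, chosen to fit smoothly across the sides.

Let $\kappa$ be the number of sides. Call a tile *deep* if its identification with $[0,1]^2$ extends to an orientation-preserving immersion
$$\Phi:[-4\kappa,4\kappa]\times[-9,9]\to\partial B$$
that takes grid squares isometrically to tiles. Only tiles within bounded distance of an exceptional vertex can fail to be deep. So all but $O(1)$ tiles are deep.

For a deep tile and an integer $a$, let $e(a)$ be the side containing $\Phi(a,0)$. Choose $0\le a<a+q\le\kappa$ with $e(a)=e(a+q)$ and $q$ minimal. Then $\Phi([a,a+q]\times\{0\})$ is an arc of $\gamma$ between consecutive visits to $e(a)$. It leaves to the right, far from the ends of that side. By Lemma 4.3(b), it returns from the left, two steps lower. Thus
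$$\Phi(X+q,Y+2)=\Phi(X,Y)$$
near $(a,-2)$, and hence wherever both sides are defined. In particular, the sequence $e(\cdot)$ has period $q$, and any $q$ consecutive terms are distinct.

From each point of the tile, the straight segment with displacement $(q,2)$ therefore closes up. The resulting curve crosses $q$ distinct sides once each. So it is embedded and has weight vector in $\{0,1\}^{\mathcal B}$. Along it $\psi$ decreases steadily by $2\pi$, so it is a coil.

Take all coils obtained in this way. If two of them meet, they have the same $q$, because $q$ can be read from the sequence of sides next to a tile containing the common point. They then have the same slope, so they coincide. Hence distinct coils are disjoint.

Sliding along these coils preserves vertical length. So the union of the coils with weight vector $c$ meets every tie of every branch in the support of $c$ in a set of the same length. Call this length $\mu_k(c)$. The coils cover all deep tiles and lie in the union of the tiles, which gives the estimate. $\square$

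## 6. Proof of Proposition 2.3

Put $d_k(c)=\lfloor\mu_k(c)/8\rfloor$. The integer vectors $W_k-8\sum_c d_k(c)\,c$ are bounded. Pass to a subsequence in which they are constant, each $d_k(c)$ is constant or is positive and increasing, and each $|n_j^k|$ is strictly increasing.

Fix $k<k'$, and write $v=v_k$ and $f=f^k$. Then
$$W_{k'}-W_k=8u,\qquad u=\sum_c\big(d_{k'}(c)-d_k(c)\big)\,c .$$
Taking parallel copies of the coils of Lemma 5.1, we see that **$u$ is the weight vector of a union of disjoint coils for $v$.**

### Step 1: a closed surface

By the definition of $W_k$, the vector $u$ has the same value $u(b)$ on the two copies of a band $b$. It has the value
$$u_j=(|n^{k'}_j|-|n^k_j|)/4>0$$
on every rectangle of $A_j$. Since $u$ is the weight vector of a multicurve, the values $u(b)$ at the band ends along any long edge of $A_j$ sum to $u_j$.

Take $u_j$ horizontal discs in $Z_j$, with $0<t<1$. Take $u(b)$ disjoint arcs running along each band $b$, transverse to the ties. Join the discs to the arcs, in order, by sheets transverse to the ties in the boxes.

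The resulting multicurve on $\partial B$ has weight vector $u$. Cap it off with disjoint discs in $B$. This gives a closed embedded surface in $M$. Let $S$ be the boundary of a thin neighbourhood of that surface.

The surface $S$ is orientable. It meets $H$ in $2u_j$ horizontal discs in each $Z_j$. Call these discs *positive* if $\epsilon_j=+1$. It meets $B$ in discs whose boundary has weight vector $2u$, and so slides along the ties onto disjoint coils.

Choose a product neighbourhood $S\times[0,1]$ whose fibres are segments of ties in $\mathcal F_k$. In each $Z_j$, take its fibres vertical and its levels horizontal.

### Step 2: the components of $S$

By Lemma 3.3, after a homotopy inside $B$ we may assume that $v$ is perpendicular to $\ell$ on $S\times[0,1]$, except over the positive discs. Projection along $\ell$ identifies $\ell^\perp$ with $TS$. So $v$ defines a nowhere-zero tangent field on $S$ outside the positive discs.

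By Lemma 4.2(b), this tangent field has index $2$ around each positive disc. If a component $S'$ of $S$ contains $p$ positive discs, the Poincaré–Hopf theorem gives
$$\chi(S')=2p .$$
So $S'$ is either a torus with no positive disc or a sphere with exactly one. Since $u_j>0$ for every $j$, this proves part (b).

### Step 3: modifying $v$ along $S$ gives $v_{k'}$

Let $h_j(t)$ be the non-decreasing function, zero for $t\le0$, that records the accumulated rotation in the definition of $v^S$ on $Z_j$. It increases by $4\pi$ across each disc of $S$, so its total increase is
$$8\pi u_j=2\pi(|n_j^{k'}|-|n_j^k|).$$
Thus $\tilde f_j=f_j+\epsilon_jh_j$ defines a monotone profile $\tilde f$ of type $n^{k'}$.

On $A_j$ the angle of $v^S$ is $\epsilon_j(\theta-f_j)-h_j=\epsilon_j(\theta-\tilde f_j)$. So we can define a field $\tilde v$ by
$$\tilde v=m_{\tilde f}\ \text{ on }H,\qquad\tilde v=v^S\ \text{ on }H'.$$
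It equals $v^S$ except over the positive discs. It is regular along $\Sigma$ and $D$, satisfies (1), and is standard on $B$ by Lemma 3.3. Hence it is admissible.

To find its tangency curve on $D$, slide the $2u(b)$ arcs of $S\cap D$ belonging to each band $b$ along the ties into a single cell of $b$. The field on $D$ stays twisting, so its tangency curve changes only by an isotopy. Each arc then adds four parallel chords. So $b$ gains $8u(b)$ cells, and we obtain the chord system of $v_{k'}$.

Finally, interpolate linearly from the profile $f^{k'}$ to $\tilde f$. By Lemma 3.1, the resulting homotopy on $H$ extends to a homotopy of $v_{k'}$ through admissible fields, in which the endpoints of the chords slide along the long edges. Lemma 4.1 now shows that $\tilde v$ is homotopic to $v_{k'}$.

### Step 4: the modification preserves the homotopy class

The fields $v$ and $\tilde v$ differ only on $S\times[0,1]$. We treat one component $S'$ at a time. Identify the bundles $TM|_{S'\times\{\tau\}}$ by isometries preserving $\ell$, using translations in the $Z_j$. Then $v$ is a path $v_\tau$ of nowhere-zero sections over $S'$.

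If $S'$ contains a positive disc $E$, coorient $S'$ so that $\ell=\partial_t$ on $E$. For $a\in\mathbb R$, let $G_a$ act on sections as follows:

- off $E$, it rotates each vector through $-a$ about $\ell$;
- on $E$, it is push-forward by the rigid rotation $\rho_a$.

On $\partial E$ the sections $v_\tau$ are horizontal with angle $2\theta+\text{const}$, so the two rules agree there. By construction, $\tilde v_\tau=G_{\phi(\tau)}v_\tau$.

This path is homotopic rel endpoints to the loop $(G_av_0)_{0\le a\le4\pi}$ followed by the path $v_\tau$. It suffices to contract this loop in the space of nowhere-zero sections.

Suppose $S'$ is a torus. In the trivialization $(v_0,\ell\times v_0,\ell)$, the loop consists of constant maps $S'\to S^2$. It contracts because $S^2$ is simply connected.

Suppose $S'$ is a sphere. Identify $(S',\ell^\perp)$ with the round sphere and its tangent bundle, isometrically on fibres. Do this so that $E$ goes to a hemisphere, equivariantly for the rotations $\rho_a$.

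On the other hemisphere use the coordinate $\zeta=1/z$. Since $z^2\partial_z=-\partial_\zeta$, the tangent field $v_0$ has constant direction in this coordinate along the equator. It is nowhere zero on this hemisphere, and $\pi_2(S^1)=0$. So we can deform it rel the equator, through unit tangent fields, to have constant direction on the whole hemisphere.

For this section, $G_av_0$ is the push-forward of $v_0$ by the rotation $z\mapsto e^{ia}z$ of the entire sphere, since that rotation is $\zeta\mapsto e^{-ia}\zeta$ on the second hemisphere. The group $SO(3)$ acts on the sections of $TS^2\oplus\mathbb R\ell$, and a rotation through $4\pi$ is a contractible loop in $SO(3)$. So our loop contracts.

Therefore $v_k\simeq\tilde v\simeq v_{k'}$, which proves part (a). If $J$ is empty, then $S$ is empty and the argument reduces to Lemma 4.1. $\square$

## 7. Proof of Theorem C

We use the following known results.

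1. A contact connected sum is tight if and only if its summands are tight [Co1].
2. A compact oriented irreducible 3-manifold bounded by a non-empty union of incompressible tori has a universally tight contact structure with linear characteristic foliation on the boundary [Co3]; see also [HKM].
3. Gluing universally tight structures along incompressible tori with linear characteristic foliation gives a universally tight structure [Co2].
4. A knot whose exterior is a solid torus has no non-loose transverse representative. It has a non-loose Legendrian representative if and only if it is not $S^1\times\mathrm{pt}\subset S^1\times S^2$ [CEMM].

**Necessity.** Given a non-loose representative, make the summing spheres convex in its tight complement. Cut along them and cap off with standard balls. By (1), we obtain a tight structure on $M_0$ and representatives of the $K^i$ with tight complements. Also by (1), the structure on some $M_i$ is overtwisted. The stated conditions now follow from (4).

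**Sufficiency.** If $X_i$ is a solid torus, then $M_i$ is $S^3$, a lens space or $S^1\times S^2$. It has a tight structure, so $K^i$ has representatives of both kinds with tight complement.

Otherwise $\partial X_i$ is incompressible, and we give $X_i$ a structure as in (2). In tubular coordinates $(r,\theta,t)$ about a component of $K^i$, it has the form
$$\ker(\cos h(r)\,dt+\sin h(r)\,d\theta),\qquad h'>0,$$
near $\partial X_i$. Extend $h$ inward, with $h'>0$ for $r>0$ and $h=c\pi+r^2$ near $r=0$. Here $c$ is any sufficiently negative integer. The result is overtwisted, $K^i$ is transverse, and its complement is tight by (3). A Legendrian approximation is also non-loose.

Now form the connected sum of all these pieces and a tight structure on $M_0$. Use a non-loose representative in at least one summand; in the Legendrian case it may come from (4). By (1), the resulting link is non-loose.

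**The lower bound.** Replacing $c$ by $c-1$ on one component is a half Lutz twist along that component, and it keeps the complement tight. As in [CEMM], this changes the homotopy class (see [Ge, §4.3]). Indeed, the primary difference class is Poincaré dual to the component, up to sign. If that class vanishes, the secondary difference is the self-linking number up to sign. This number is odd, and it is taken modulo the divisibility of the Euler class, which is even.

So $|\mathcal N_{tr}(K)|\ge2$. The remaining inequalities were proved with Theorem A. $\square$
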